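\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\vS}{\mathbb{S}}
\newcommand{\vK}{\mathbb{K}}
\newcommand{\vT}{\mathbb{T}}
\newcommand{\vI}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Cw}{C_{\rm weak}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\oh}{\overline{h}}
\newcommand{\oz}{\overline{z}}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks[1]

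\begin{document}

\title[Compressible Navier--Stokes/Cahn--Hilliard system]
{A short proof of global existence for the compressible
Navier--Stokes/Cahn--Hilliard system with Flory--Huggins entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basari\'c and Giorgini proved that the compressible Navier--Stokes/Cahn--Hilliard system with logarithmic entropy of mixing has global weak solutions in three-dimensional bounded domains, for large data and every adiabatic exponent $\gamma>\frac32$. We give a simpler proof of their theorem, starting as they do from the solutions of Abels and Feireisl for regular potentials. The chemical potential is bounded by one application of convexity, and the bound on the concentration in the vacuum follows from the maximum principle. The densities converge strongly by an $L^2$ identity for a truncation of their square root, and the same truncation gives the equi-integrability of the pressure. The limit passage is proved in full. It uses no Bogovskii operator, div--curl lemma or Sobolev commutator estimate, and it does not require renormalizing the limit density beforehand.
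\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the compressible Navier--Stokes/Cahn--Hilliard system
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{A1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla\vr^\gamma
 &=\Div\vS(c,\nabla\vu)-\Div\vK(\nabla c),\label{A2}\\
\partial_t(\vr c)+\Div(\vr c\vu)&=\Delta\mu,\label{A3}\\
\vr\mu&=-\Delta c+\vr F'(c)-\theta_0\vr c\label{A4}
\end{align}
in $Q=(0,T)\times\Omega$, where $\Omega\subset\R^3$ is a bounded domain. Here $\vr$ and $\vu$ are the density and the velocity of a binary mixture, $c$ is the difference of the two mass concentrations, and $\mu$ is the chemical potential. The viscous and capillary stresses are
\[
\vS(c,\nabla\vu)=\eta(c)\Big(\nabla\vu+\nabla^\top\vu-\frac23\Div\vu\,\vI\Big)+\lambda(c)\Div\vu\,\vI,
\qquad
\vK(\nabla c)=\nabla c\otimes\nabla c-\frac{|\nabla c|^2}{2}\vI,
\]
where $\eta,\lambda\in C^1(\R)$ obey $0<\underline\eta\le\eta\le\overline\eta$ and $0\le\lambda\le\overline\lambda$. For constants $0<\theta<\theta_0$, the Flory--Huggins entropy is
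\begin{equation}\label{FH}
F(s)=\frac\theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big),\qquad s\in[-1,1].
\end{equation}
We impose the boundary and initial conditions
\begin{equation}\label{BC}
\vu=\mathbf 0,\quad \partial_{\mathbf n}c=\partial_{\mathbf n}\mu=0\quad\text{on }(0,T)\times\partial\Omega,
\qquad
(\vr,\vr\vu,\vr c)|_{t=0}=(\vr_0,\vm_0,\vr_0c_0).
\end{equation}
Along smooth solutions the integrals of $\vr$ and $\vr c$ are constant, and the energy
\[
E(\vr,\vu,c)=\int_\Omega\Big(\frac12\vr|\vu|^2+\frac{\vr^\gamma}{\gamma-1}+\vr F(c)-\frac{\theta_0}{2}\vr c^2+\frac12|\nabla c|^2\Big)
\]
is dissipated at the rate $\int_\Omega(\vS:\nabla\vu+|\nabla\mu|^2)$.

\subsection{Background, earlier work and aim of this paper}

System \eqref{A1}--\eqref{A4} is a variant, due to Abels and Feireisl \cite{AF}, of the model of Lowengrub and Truskinovsky \cite{LT}. Global weak solutions were constructed in \cite{AF} for regular potentials of quadratic growth, which do not confine $c$ to $[-1,1]$. Giorgini and Temam \cite{GT} treated the entropy \eqref{FH} for incompressible flows whose density is bounded above and away from zero. The compressible problem, where vacuum may occur and the density is only in $L^\gamma$, was solved by Basari\'c and Giorgini \cite{BG}. Their ideas have since been adapted to the stationary system \cite{LLSW} and to an incompressible model with density-weighted interfacial energy \cite{GZ}.

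Our aim is a simpler proof of the theorem of \cite{BG}. We keep the approximation used there: $F$ is replaced by regular potentials $F_n$, and \cite{AF} supplies a solution $(\vr_n,\vu_n,c_n,\mu_n)$ for each $n$. The difficulty lies in the limit $n\to\infty$, and we simplify it at five points.

\begin{enumerate}
\item \emph{Chemical potential.} In \cite{BG} the mean of $\mu_n$ is reached through an $L^1$ bound for $\vr_nF_n'(c_n)$, obtained by splitting $\Omega$ into three level sets. We test \eqref{A4} with $\pm1-c_n$. Convexity removes the singular term and leaves the bound on the mean.

\item \emph{Pressure.} In \cite{BG} higher integrability is proved with the Bogovskii operator. Local equi-integrability is enough, and it comes from the test function that is needed anyway for the effective viscous flux.

\item \emph{Effective viscous flux.} In \cite{BG} the convective term is handled by a div--curl lemma, and the variable viscosity by a commutator estimate in fractional Sobolev spaces from \cite{Fei04}. We handle both by the elementary Lemma \ref{L:comm}.

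\item \emph{Density.} The classical argument, outlined in \cite[Appendix A]{BG}, bounds the oscillation defect measure, invokes \cite[Proposition 6.3]{FeiBook} to renormalize the limit density, and then compares truncations of $\vr\ln\vr$. We replace the last two steps by one computation. If $\oh$ is the weak limit of $h_n=\sqrt{k\vr_n/(k+\vr_n)}$, it gives
\[
\limsup_{n\to\infty}\|h_n(\tau)-\oh(\tau)\|_{L^2(\Omega)}^2\le Ck^{-1/10}\qquad\text{for every }\tau<T.
\]
Only bounded functions enter this computation. The renormalized equation for $\vr$ is then a consequence of strong convergence.

\item \emph{Concentration.} In \cite{BG} the bound $|c|\le1$ on the vacuum rests on Sobolev estimates for approximations of $\arcsin c_n$. We observe that $\Delta c=0$ there and apply the maximum principle to the limit.
\end{enumerate}

Several ingredients are borrowed. The test function $F_n'(c_n)$, the resulting $W^{2,r}$ bound and the use of Fatou's lemma on $\{\vr>0\}$ are taken from \cite{BG}. The strong convergence of $\nabla c_n$ condenses an argument of \cite{AF}. Point (1) is a weighted form of a familiar device for constrained Cahn--Hilliard equations, see \cite{KNP}. The effective viscous flux identity, its commutator form and the use of concave powers of the density go back to Lions \cite{Lions}; we also follow \cite{FNP} and \cite{Fei04} in the way the convective and viscous terms are rewritten. Lemma \ref{L:comm} is a version of the first commutation lemma of Tartar \cite{Tar}. Estimate \eqref{osc} is the oscillation bound of Feireisl \cite{Fei01}, written with two indices. Related two-point and variance estimates for the Young measure of the density appear in the recent preprints \cite{LZ,Yu} on a single fluid.

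Apart from the theorem of \cite{AF}, applied to one regular potential at a time, we use only textbook results. The main ones are the Calder\'on--Zygmund inequality, $L^r$ regularity for the Neumann problem and the mollification lemma of DiPerna and Lions. They are stated in Section \ref{S:setting}.

\subsection{The main result}

The statement to be proved is \cite[Theorem 1.1]{BG}.

\begin{theorem}\label{T:main}
Let $T>0$, let $\Omega\subset\R^3$ be a bounded $C^2$ domain, and let $\gamma>\frac32$. Suppose that $\vr_0\ge0$ and $|c_0|\le1$ a.e.\ in $\Omega$, that
\[
E_0:=\int_\Omega\Big(\frac{|\vm_0|^2}{2\vr_0}+\frac{\vr_0^\gamma}{\gamma-1}+\vr_0F(c_0)-\frac{\theta_0}{2}\vr_0c_0^2+\frac12|\nabla c_0|^2\Big)<\infty,
\]
and that
\[
M:=\int_\Omega\vr_0>0,\qquad M_r:=\frac1M\int_\Omega\vr_0c_0\in(-1,1).
\]
Then problem \eqref{A1}--\eqref{BC} has a weak solution $(\vr,\vu,c,\mu)$ with the following properties.
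\begin{itemize}
\item[(i)] \textbf{Regularity and bounds.} We have $\vr\ge0$ and
\begin{equation}\label{reg}
\begin{gathered}
(\vr,\vr\vu,\vr c)\in\Cw\big([0,T];L^\gamma(\Omega)\times L^{\frac{2\gamma}{\gamma+1}}(\Omega;\R^3)\times L^{\frac{6\gamma}{\gamma+6}}(\Omega)\big),\\
\vu\in L^2(0,T;H^1_0(\Omega;\R^3)),\quad c\in L^\infty(0,T;H^1(\Omega)),\quad \mu\in L^2(0,T;H^1(\Omega)),
\end{gathered}
\end{equation}
with the initial values in \eqref{BC}. Moreover $|c|\le1$ a.e.\ in $Q$, $|c|<1$ a.e.\ in $\{\vr>0\}$, and
\[
c\in L^2\big(0,T;W^{2,\frac{2\gamma}{\gamma+1}}(\Omega)\big),\qquad
\vr F'(c)\in L^2\big(0,T;L^{\frac{2\gamma}{\gamma+1}}(\Omega)\big),
\]
where $\vr F'(c)$ is set equal to zero on $\{\vr=0\}$.

\item[(ii)] \textbf{Renormalized continuity equation.} Let $b$ be bounded and continuous on $[0,\infty)$, and let $B(\vr)=B(1)+\int_1^\vr b(z)z^{-2}\,dz$. For all $\tau\in[0,T]$ and $\varphi\in C_c^\infty([0,T)\times\overline\Omega)$,
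\[
\Big[\int_\Omega\vr B(\vr)\varphi\Big]_{t=0}^{t=\tau}
=\int_0^\tau\!\!\int_\Omega\big(\vr B(\vr)(\partial_t\varphi+\vu\cdot\nabla\varphi)-b(\vr)\Div\vu\,\varphi\big).
\]

\item[(iii)] \textbf{Momentum equation.} For all $\tau\in[0,T]$ and $\bphi\in C_c^\infty([0,T)\times\Omega;\R^3)$,
\[
\Big[\int_\Omega\vr\vu\cdot\bphi\Big]_{t=0}^{t=\tau}
=\int_0^\tau\!\!\int_\Omega\Big(\vr\vu\cdot\partial_t\bphi+\big(\vr\vu\otimes\vu+\vr^\gamma\vI-\vS(c,\nabla\vu)+\vK(\nabla c)\big):\nabla\bphi\Big).
\]

\item[(iv)] \textbf{Concentration equation.} For all $\tau\in[0,T]$ and $\varphi\in C_c^\infty([0,T)\times\overline\Omega)$,
\[
\Big[\int_\Omega\vr c\varphi\Big]_{t=0}^{t=\tau}
=\int_0^\tau\!\!\int_\Omega\big(\vr c(\partial_t\varphi+\vu\cdot\nabla\varphi)-\nabla\mu\cdot\nabla\varphi\big).
\]

\item[(v)] \textbf{Chemical potential.} For all $\varphi\in C_c^\infty((0,T)\times\overline\Omega)$,
\[
\int_Q\vr\mu\varphi=\int_Q\big(\vr F'(c)\varphi-\theta_0\vr c\varphi+\nabla c\cdot\nabla\varphi\big).
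\]

\item[(vi)] \textbf{Energy inequality.} For a.e.\ $\tau\in(0,T)$,
\[
E(\vr,\vu,c)(\tau)+\int_0^\tau\!\!\int_\Omega\big(\vS(c,\nabla\vu):\nabla\vu+|\nabla\mu|^2\big)\le E_0.
\]
\end{itemize}
\end{theorem}

\begin{remark}
As usual, $E_0<\infty$ includes the condition $\vm_0=\mathbf0$ on $\{\vr_0=0\}$, and $\vr B(\vr)$ is extended to $\vr=0$ by continuity. In \cite{BG} the elastic part of $E_0$ is written as $(\vr_0^\gamma-\vr_0)/(\gamma-1)$, which shifts the energy by the constant $M/(\gamma-1)$. The two sides of (vi) must be normalized in the same way, and we have done so.
\end{remark}

\section{Functional setting}\label{S:setting}

We write $\|\cdot\|_s$ for the norm of $L^s=L^s(\Omega)$, $s'$ for the conjugate exponent, and $L^a_tX$ for $L^a(0,T;X)$. Scalar and vector valued spaces are not distinguished, and repeated indices $i,j$ are summed. Functions on $\Omega$ are extended by zero to $\R^3$ when necessary. Convergence $g_n\to g$ in $\Cw([0,T];L^s)$ means that $\int_\Omega g_n\phi\to\int_\Omega g\phi$ uniformly on $[0,T]$ for each $\phi\in L^{s'}$. Two exponents are fixed throughout:
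\begin{equation}\label{rq}
r=\frac{2\gamma}{\gamma+1}\in\Big(\frac65,2\Big),\qquad
q=\frac{6\gamma}{2\gamma-3}\in(3,\infty),\qquad\text{so that}\qquad
\frac1r+\frac16+\frac1q=1.
\end{equation}

For $\vr\ge0$ with $\int_\Omega\vr=M$, put $\langle v\rangle_\vr=M^{-1}\int_\Omega\vr v$. Then
\begin{equation}\label{Poinc}
\|v-\langle v\rangle_\vr\|_{H^1}\le C\|\nabla v\|_2\qquad\text{for }v\in H^1,
\end{equation}
where $C$ depends only on $\Omega$, $M$ and an upper bound for $\|\vr\|_{6/5}$. Indeed, we may assume $\int_\Omega v=0$, and then $|\langle v\rangle_\vr|\le M^{-1}\|\vr\|_{6/5}\|v\|_6\le C\|\nabla v\|_2$.

If $f\in L^r$ and $v\in H^1$ satisfy $\int_\Omega\nabla v\cdot\nabla\phi=\int_\Omega f\phi$ for all $\phi\in H^1$, then regularity for the Neumann problem \cite[Section 2.4]{Gri} gives
\begin{equation}\label{Neu}
\|v\|_{W^{2,r}}\le C(\|f\|_r+\|v\|_r).
\end{equation}

Let $\Gamma(x)=-1/(4\pi|x|)$, and set $\cA z=\nabla\Gamma*z$ and $\cR_{ij}z=\partial_j(\cA z)_i$. For a vector field we write $(\cR\mathbf v)_i=\cR_{ij}v_j$. The operators $\cR_{ij}=\cR_{ji}$ have symbols $\xi_i\xi_j/|\xi|^2$. They are therefore symmetric, $\Div\cA z=z$, and $\cR_{ij}\partial_jv_i=\Div\mathbf v$ for $\mathbf v\in H^1_0$. By the Calder\'on--Zygmund inequality \cite[Chapters II, III]{Ste},
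\begin{equation}\label{CZ}
\|\cA z\|_{W^{1,s}(\Omega)}+\|\cR_{ij}z\|_s\le C_s\|z\|_s,\qquad 1<s<\infty.
\end{equation}

We need three standard lemmas, whose short proofs we include.

\begin{lemma}\label{L:prod}
Let $\frac65<s<\infty$, and let $g_n$ be bounded in $L^\infty_tL^s$.
\begin{itemize}
\item[(a)] Suppose that $g_n\in\Cw([0,T];L^s)$ and $\partial_tg_n+\Div\mathbf G_n=f_n$ in $\mathcal D'(Q)$, with $\mathbf G_n$ and $f_n$ bounded in $L^2_tL^1$. Then a subsequence converges in $\Cw([0,T];L^s)$.
\item[(b)] Suppose that $g_n(t)\wto g(t)$ in $L^s$ for a.e.\ $t$, and that $v_n\wto v$ in $L^2_tH^1$. Then $g_nv_n\wto gv$ in $L^2_tL^{6s/(s+6)}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(\Omega)$, the functions $t\mapsto\int_\Omega g_n\phi$ in (a) are bounded in $C^{1/2}([0,T])$. The Arzel\`a--Ascoli theorem, a diagonal argument and density give (a).

In (b), the compactness of $L^s\hookrightarrow(H^1)^*$ and dominated convergence give $g_n\to g$ in $L^2_t(H^1)^*$. Hence $g_nv_n\to gv$ in $\mathcal D'(Q)$. By H\"older's inequality the products are bounded in the reflexive space $L^2_tL^{6s/(s+6)}$.
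\end{proof}

\begin{lemma}\label{L:comm}
Write $[a,\cR_{ij}]z=a\cR_{ij}z-\cR_{ij}(az)$. Let $a_n$ and $z_n$ be bounded in $L^\infty(\Omega)$, with $a_n\to a$ a.e.\ and $z_n\wsto z$. Then $[a_n,\cR_{ij}]z_n\to[a,\cR_{ij}]z$ strongly in $L^s$ for every $1<s<\infty$.
\end{lemma}

\begin{proof}
By \eqref{CZ} and H\"older's inequality,
\begin{equation}\label{commbd}
\|[a,\cR_{ij}]z\|_s\le C\|a\|_{2s}\|z\|_\infty .
\end{equation}
We may therefore replace $a_n$ by $a$, and then assume $a\in C_c^\infty(\Omega)$ by density. In that case the commutator is the integral operator with kernel $(a(x)-a(x'))\,\partial_i\partial_j\Gamma(x-x')$. This kernel is bounded by $C|x-x'|^{-2}$, so it is integrable over $x'\in\Omega$, uniformly in $x$. Hence $[a,\cR_{ij}]z_n$ is uniformly bounded and converges at every point to $[a,\cR_{ij}]z$.
\end{proof}

\begin{lemma}\label{L:DL}
Let $\vu\in L^2_tH^1_0$, $f\in L^2(Q)$ and $z\in L^\infty(Q)\cap\Cw([0,T];L^2)$ satisfy
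\begin{equation}\label{transport}
\partial_tz+\Div(z\vu)=f\qquad\text{in }\mathcal D'((0,T)\times\R^3).
\end{equation}
Then, for every $\tau\in[0,T]$,
\[
\|z(\tau)\|_2^2-\|z(0)\|_2^2=\int_0^\tau\!\!\int_\Omega\big(2zf-z^2\Div\vu\big).
\]
\end{lemma}

\begin{proof}
Mollification in $x$ gives $\partial_tz_\delta+\Div(z_\delta\vu)=f_\delta+e_\delta$, where $e_\delta=\Div\big(z_\delta\vu-(z\vu)_\delta\big)$. By \cite[Lemma II.1]{DL}, $e_\delta\to0$ in $L^1((0,T)\times\R^3)$. Multiply by $2z_\delta$, which is bounded uniformly in $\delta$, integrate over $(0,\tau)\times\R^3$, and let $\delta\to0$.
\end{proof}

\section{Approximation scheme}

\subsection{Regularization of the entropy}

We use the quadratic extensions of $F$ employed in \cite{GT,BG}, indexed by their largest curvature. Recall that $F''(s)=\theta/(1-s^2)$. For integers $n>\theta_0$, define $F_n\in C^2(\R)$ by
\[
F_n(0)=F_n'(0)=0,\qquad F_n''=\min\{F'',n\}\ \text{ on }(-1,1),\qquad F_n''=n\ \text{ elsewhere}.
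\]
Each $F_n$ is even and convex, $F_n'$ is Lipschitz, and
\begin{equation}\label{Fn1}
0\le F_n\le F_{n+1}\ \text{ on }\R,\qquad F_n\le F\le F(1)\ \text{ on }[-1,1].
\end{equation}
On any compact subset of $(-1,1)$ we have $F_n=F$ for large $n$. Since $F_n'$ is odd and increasing, and $F'(s)\to\infty$ as $s\uparrow1$, every convergent sequence $s_n\to s$ satisfies
\begin{equation}\label{Fn2}
\begin{cases}
F_n(s_n)\to F(s)\ \text{ and }\ F_n'(s_n)\to F'(s)&\text{if }|s|<1,\\
|F_n'(s_n)|\to\infty&\text{if }|s|\ge1.
\end{cases}
\end{equation}

Put $G_n(s)=F_n(s)-\frac{\theta_0}2s^2$ and $\kappa_n=n-\theta_0$. From now on $n\ge n_0$, where $n_0>\theta_0$ is so large that $F_n'(1)\ge\theta_0$ for all such $n$. The function $ns-F_n'(s)$ is odd, nondecreasing, and constant for $s\ge1$. Hence
\begin{equation}\label{Gn}
|G_n'(s)-\kappa_ns|\le n-F_n'(1)\le\kappa_n\qquad\text{for all }s\in\R.
\end{equation}
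In particular $G_{n_0}$ is bounded below, and so $G_n\ge G_{n_0}\ge-C$ uniformly in $n$.

\subsection{Approximate solutions}

The following is the case of \cite[Theorem 1.2]{AF} in which the pressure is $\vr^\gamma$ and the mixing energy does not depend on $\vr$. The proof in \cite{BG} starts from the same result, in the same formulation.

\begin{theorem}[Abels and Feireisl]\label{T:AF}
Let $T$, $\Omega$, $\gamma$ and the data be as in Theorem \ref{T:main}. Let $G\in C^2(\R)$ satisfy $\kappa(s-1)\le G'(s)\le\kappa(s+1)$ on $\R$ for some $\kappa>0$. Then there exists $(\vr,\vu,c,\mu)$ in the class \eqref{reg}, with $\vr\ge0$ and the initial values in \eqref{BC}, for which {\rm(ii)--(vi)} hold with $F(s)-\frac{\theta_0}2s^2$ replaced by $G(s)$ in {\rm(v)}, in $E$ and in $E_0$.
\end{theorem}

By \eqref{Gn} the theorem applies to $G=G_n$. We denote the solution by $(\vr_n,\vu_n,c_n,\mu_n)$ and set
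\begin{gather*}
\vm_n=\vr_n\vu_n,\qquad p_n=\vr_n^\gamma,\qquad \vS_n=\vS(c_n,\nabla\vu_n),\qquad\vK_n=\vK(\nabla c_n),\\
\vT_n=\vm_n\otimes\vu_n-\vS_n+\vK_n .
\end{gather*}
In this notation the momentum equation reads
\begin{equation}\label{mom}
\partial_t\vm_n+\Div\vT_n+\nabla p_n=0 .
\end{equation}

\section{Proof of Theorem \ref{T:main}}

Constants $C$ are independent of $n$, of time, and of the parameter $k$ introduced in Subsection \ref{S:pressure}. Subsequences are not relabelled.

\subsection{Mass conservation and energy estimates}

Test functions independent of $x$ in (ii), with $b=0$ and $B=1$, and in (iv) give
\begin{equation}\label{mass}
\int_\Omega\vr_n=M,\qquad\int_\Omega\vr_nc_n=MM_r\qquad\text{on }[0,T].
\end{equation}
By \eqref{Fn1}, the initial energies are at most $E_0$. Moreover
\begin{equation}\label{diss}
\vS(c,\nabla\vu):\nabla\vu=\frac{\eta(c)}2\Big|\nabla\vu+\nabla^\top\vu-\frac23\Div\vu\,\vI\Big|^2+\lambda(c)|\Div\vu|^2,
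\end{equation}
and for $\vu\in H^1_0$ an integration by parts bounds the integral of \eqref{diss} below by $\underline\eta\|\nabla\vu\|_2^2$. Since $G_n\ge-C$, the energy inequality, \eqref{mass} and \eqref{Poinc} yield
\begin{equation}\label{energy}
\|\vr_n\|_{L^\infty_tL^\gamma}+\|\sqrt{\vr_n}\vu_n\|_{L^\infty_tL^2}+\|c_n\|_{L^\infty_tH^1}+\|\vu_n\|_{L^2_tH^1}+\|\nabla\mu_n\|_{L^2(Q)}\le C.
\end{equation}
By H\"older's inequality, $\vm_n$ is bounded in $L^\infty_tL^r$ and $\vr_nc_n$ in $L^\infty_tL^{6\gamma/(\gamma+6)}$. Both spatial exponents exceed $\frac65$. The fluxes $\vT_n$, $p_n$ and $c_n\vm_n$ are bounded in $L^2_tL^1$.

\subsection{Estimate of the chemical potential}

Put $g_n=\mu_n+\theta_0c_n$. By density, (v) means that for a.e.\ $t$
\begin{equation}\label{ell}
\int_\Omega\nabla c_n\cdot\nabla\phi+\int_\Omega\vr_nF_n'(c_n)\phi=\int_\Omega\vr_ng_n\phi\qquad\text{for all }\phi\in H^1.
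\end{equation}

\begin{lemma}\label{L:mu}
For a.e.\ $t\in(0,T)$,
\[
\|\mu_n\|_{H^1}+\|\sqrt{\vr_n}\,g_n\|_2+\|\sqrt{\vr_n}F_n'(c_n)\|_2+\|c_n\|_{W^{2,r}}\le C\big(1+\|\nabla\mu_n\|_2\big).
\]
In particular, the left-hand side is bounded in $L^2(0,T)$.
\end{lemma}

\begin{proof}
Let $\alpha=\langle g_n\rangle_{\vr_n}$, and choose $\sigma\in\{-1,1\}$ with $\sigma\alpha=|\alpha|$. By convexity and \eqref{Fn1},
\[
F_n'(c_n)(\sigma-c_n)\le F_n(\sigma)-F_n(c_n)\le F(1).
\]
The choice $\phi=\sigma-c_n$ in \eqref{ell} therefore gives $\int_\Omega\vr_ng_n(\sigma-c_n)\le MF(1)$. Using \eqref{mass}, we obtain
\[
M(1-|M_r|)|\alpha|\le\alpha\int_\Omega\vr_n(\sigma-c_n)
\le MF(1)+\|\vr_n\|_{3/2}\|g_n-\alpha\|_6\|\sigma-c_n\|_6 .
\]
Since $|M_r|<1$, \eqref{Poinc} and \eqref{energy} imply $\|g_n\|_{H^1}\le C(1+\|\nabla\mu_n\|_2)$, and the same bound follows for $\mu_n$.

Next take $\phi=F_n'(c_n)$. The first term in \eqref{ell} is then nonnegative, so
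\[
\|\sqrt{\vr_n}F_n'(c_n)\|_2\le\|\sqrt{\vr_n}\,g_n\|_2\le\|\vr_n\|_{3/2}^{1/2}\|g_n\|_6 .
\]
Finally, $\|\vr_n(g_n-F_n'(c_n))\|_r\le2\|\vr_n\|_\gamma^{1/2}\|\sqrt{\vr_n}\,g_n\|_2$, and \eqref{Neu} applies.
\end{proof}

\subsection{Weak convergences}\label{S:weak}

Along a subsequence,
\[
\vu_n\wto\vu\ \text{ in }L^2_tH^1_0,\qquad \mu_n\wto\mu\ \text{ in }L^2_tH^1,\qquad
c_n\wsto c\ \text{ in }L^\infty_tH^1\cap L^2_tW^{2,r}.
\]
We apply Lemma \ref{L:prod}(a) to \eqref{A1}, \eqref{A2} and \eqref{A3}, and identify the limits by Lemma \ref{L:prod}(b). With $\vm=\vr\vu$, this gives
\begin{equation}\label{Cw}
(\vr_n,\vm_n,\vr_nc_n)\to(\vr,\vm,\vr c)\quad\text{in }\Cw\big([0,T];L^\gamma\times L^r\times L^{\frac{6\gamma}{\gamma+6}}\big).
\end{equation}
Thus the limit belongs to the class \eqref{reg}, takes the initial values, and satisfies $\vr\ge0$ and \eqref{mass}. Lemma \ref{L:prod}(b) also gives
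\begin{equation}\label{products}
\vr_n\mu_n\wto\vr\mu,\quad \vr_nc_n\vu_n\wto\vr c\vu\quad\text{in }L^1(Q),\qquad
\vm_n\otimes\vu_n\wto\vm\otimes\vu\quad\text{in }L^2_tL^{q'}.
\end{equation}

\subsection{Strong convergence of the concentrations}

By \eqref{Cw}, $\vr_n(c_n-c)\wto0$ in $L^{6\gamma/(\gamma+6)}$ for a.e.\ $t$. Lemma \ref{L:prod}(b) with $v_n=c_n-c$ shows that $\int_Q\vr_n|c_n-c|^2\to0$. Taking $\phi=c_n-c$ in \eqref{ell} and using Lemma \ref{L:mu}, we find
\[
\int_Q|\nabla(c_n-c)|^2=\int_Q\sqrt{\vr_n}\big(g_n-F_n'(c_n)\big)\,\sqrt{\vr_n}(c_n-c)-\int_Q\nabla c\cdot\nabla(c_n-c)\to0 .
\]
Since $\langle c_n-c\rangle_{\vr_n}\to0$ in $L^2(0,T)$, inequality \eqref{Poinc} gives, along a subsequence,
\begin{equation}\label{cstrong}
c_n\to c\quad\text{in }L^2_tH^1,\quad\text{in }H^1\text{ for a.e.\ }t,\quad\text{and a.e.\ in }Q.
\end{equation}
Consequently $\vS_n\wto\vS:=\vS(c,\nabla\vu)$ in $L^2(Q)$, and $\vK_n\to\vK:=\vK(\nabla c)$ in $L^1(Q)$. By Lemma \ref{L:mu} and the embedding $W^{1,r}\hookrightarrow L^{6\gamma/(\gamma+3)}$, the sequence $\vK_n$ is bounded in $L^1_tL^{3\gamma/(\gamma+3)}$. The inequality $\frac{3\gamma}{\gamma+3}>q'=\frac{6\gamma}{4\gamma+3}$ is equivalent to $\gamma>\frac32$, so interpolation yields
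\begin{equation}\label{Kstrong}
\vK_n\to\vK\quad\text{in }L^1_tL^{q'} .
\end{equation}
Together with \eqref{products}, this shows that
\begin{equation}\label{Tweak}
\vT_n\wto\vT:=\vm\otimes\vu-\vS+\vK\quad\text{in }L^1_tL^{q'} .
\end{equation}

\subsection{Equi-integrability of the pressure}\label{S:pressure}

For $k\in\mathbb N$ we define, suppressing $k$ in the notation,
\[
y_n=\frac{\vr_n}{k+\vr_n},\qquad h_n=\sqrt{ky_n}=\sqrt{\frac{k\vr_n}{k+\vr_n}} .
\]
Since $0\le y_n\le\min\{1,\vr_n/k\}$, at every time
\begin{equation}\label{ysmall}
\|y_n\|_s\le(M/k)^{1/s},\qquad1\le s<\infty.
\end{equation}
Property (ii) applies to $\vr B(\vr)=\beta(\vr)$ whenever $\beta\in C([0,\infty))\cap C^1((0,\infty))$ and $b=\vr\beta'-\beta$ extends to a bounded continuous function on $[0,\infty)$. For $y(\vr)=\vr/(k+\vr)$ we have $\vr y'=y(1-y)$. Hence $\beta=ky$ and $\beta=\sqrt{ky}$ are admissible, and
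\begin{align}
\partial_t(h_n^2)+\Div(h_n^2\vu_n)&=h_n^2\,y_n\Div\vu_n,\label{eqh2}\\
\partial_th_n+\Div(h_n\vu_n)&=\tfrac12h_n(1+y_n)\Div\vu_n .\label{eqh}
\end{align}
These equations hold in $\mathcal D'((0,T)\times\R^3)$, because the test functions in (ii) need not vanish on $\partial\Omega$. By (ii), $h_n$ and $h_n^2$ are weakly continuous on $[0,T)$, and we define them at $t=T$ by weak continuity.

We use only one kind of test function in the momentum equation. Let $z\in L^\infty(Q)$, $f\in L^2(Q)$ and $\vu\in L^2_tH^1_0$ be any functions satisfying \eqref{transport}, and let $\zeta\in C_c^\infty(Q)$. Then $\bphi=\zeta\cA z$ satisfies
\begin{equation}\label{test}
\Div\bphi=\zeta z+\nabla\zeta\cdot\cA z,\qquad
\partial_t\bphi=\partial_t\zeta\,\cA z+\zeta\big(\cA f-\cR(z\vu)\big).
\end{equation}
By \eqref{CZ}, $\partial_t\bphi\in L^2_tL^6$, $\nabla\bphi\in L^\infty_tL^q$ and $\Div\bphi\in L^\infty(Q)$. Under mollification in $(t,x)$, the first of these converges strongly and the other two weakly-$*$. Therefore $\bphi$ is admissible in any equation of the form \eqref{mom} with momentum in $L^\infty_tL^r$, stress in $L^1_tL^{q'}$ and pressure in $L^1_{\rm loc}(Q)$.

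Now take $\zeta\ge0$ and $\bphi_n=\zeta\cA y_n$. By \eqref{eqh2}, the source term for $y_n$ is $y_n^2\Div\vu_n$. We have $q>3$ and $\frac1{r'}=\frac16+\frac1q$, so \eqref{CZ} and the Sobolev inequalities give
\begin{gather*}
\|\cA y_n\|_\infty+\|\nabla\cA y_n\|_q\le C\|y_n\|_q,\qquad
\|\cR(y_n\vu_n)\|_{r'}\le C\|y_n\|_q\|\vu_n\|_6,\\
\|\cA(y_n^2\Div\vu_n)\|_{r'}\le C\|y_n\Div\vu_n\|_{\frac{2q}{q+2}}\le C\|y_n\|_q\|\Div\vu_n\|_2 .
\end{gather*}
From \eqref{energy}, \eqref{Tweak} and \eqref{ysmall} we conclude that
\[
\int_Q\zeta p_ny_n=-\int_Q\big(p_n\nabla\zeta\cdot\cA y_n+\vm_n\cdot\partial_t\bphi_n+\vT_n:\nabla\bphi_n\big)\le C(\zeta)\,k^{-1/q}.
\]
Since $y_n\ge\frac12$ on $\{p_n\ge k^\gamma\}$, the pressures are equi-integrable on compact subsets of $Q$. By the Dunford--Pettis theorem, along a subsequence,
\begin{equation}\label{momlim}
p_n\wto\overline p\ \text{ in }L^1_{\rm loc}(Q),\qquad\text{and}\qquad
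\partial_t\vm+\Div\vT+\nabla\overline p=0\ \text{ in }\mathcal D'(Q).
\end{equation}

\subsection{Strong convergence of the densities}\label{S:density}

Let $z_n$ stand for either $h_n^2$ or $h_n$, and let $f_n$ be the right-hand side of the corresponding equation \eqref{eqh2} or \eqref{eqh}. By Lemma \ref{L:prod}(a) and a diagonal argument, we may assume that for both choices and all $k$
\begin{equation}\label{zlim}
\begin{gathered}
z_n\to\oz\quad\text{in }\Cw([0,T];L^2),\\
f_n\wto\overline f\quad\text{and}\quad(z_n-\oz)\Div\vu_n\wto D_z\quad\text{in }L^2(Q).
\end{gathered}
\end{equation}
As $0\le z_n\le k$, we also have $z_n(t)\wsto\oz(t)$ in $L^\infty$ for every $t$. By Lemma \ref{L:prod}(b), the triple $(\oz,\overline f,\vu)$ satisfies \eqref{transport}.

The next lemma is the effective viscous flux identity. Its proof is in Appendix \ref{S:app}.

\begin{lemma}\label{L:flux}
Let $\nu=\lambda(c)+\frac43\eta(c)$. For every $\zeta\in C_c^\infty(Q)$,
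\[
\lim_{n\to\infty}\int_Q\zeta\,p_n(z_n-\oz)=\int_Q\zeta\,\nu D_z .
\]
\end{lemma}

Write $z_n-z_\ell=(z_n-\oz)-(z_\ell-\oz)$. The mixed terms $\int_Q\zeta p_n(z_\ell-\oz)$ and $\int_Q\zeta p_\ell(z_n-\oz)$ vanish when first $\ell\to\infty$ and then $n\to\infty$. Lemma \ref{L:flux} therefore gives
\begin{equation}\label{two}
\lim_{n\to\infty}\lim_{\ell\to\infty}\int_Q\zeta\,(p_n-p_\ell)(z_n-z_\ell)=2\int_Q\zeta\,\nu D_z .
\end{equation}
Both $p_n$ and $z_n$ are increasing functions of $\vr_n$, and $\nu>0$. Hence
\begin{equation}\label{sign}
D_z\ge0\quad\text{a.e.\ in }Q.
\end{equation}

\smallskip
\noindent\emph{Step 1. A bound independent of $k$.}
We claim that
\begin{equation}\label{osc}
X:=\limsup_{n\to\infty}\,\limsup_{\ell\to\infty}\|h_n^2-h_\ell^2\|_{L^{\gamma+1}(Q)}\le C .
\end{equation}
The map $\vr\mapsto k\vr/(k+\vr)$ is increasing and $1$-Lipschitz, and $|\vr_n-\vr_\ell|^\gamma\le|p_n-p_\ell|$. Thus
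\[
|h_n^2-h_\ell^2|^{\gamma+1}\le(p_n-p_\ell)(h_n^2-h_\ell^2).
\]
For $0\le\zeta\le1$, identity \eqref{two} with $z_n=h_n^2$ now gives
\[
X^{\gamma+1}\le C\|D_{h^2}\|_{L^1(Q)}+k^{\gamma+1}\int_Q(1-\zeta).
\]
Let $\zeta\uparrow1$. By weak lower semicontinuity of norms, used twice, and by \eqref{energy},
\[
X^{\gamma+1}\le C\|D_{h^2}\|_{L^1(Q)}\le C\limsup_{n\to\infty}\big\|h_n^2-\overline{h^2}\big\|_{L^2(Q)}\le CX .
\]
Since $X$ is finite, \eqref{osc} follows.

For fixed $n$, the function $h_n(h_n-\oh)$ is the weak limit of $h_n(h_n-h_\ell)$, and $|h_n(h_n-h_\ell)|\le|h_n^2-h_\ell^2|$. As $\gamma+1>\frac52$, we deduce that
\begin{equation}\label{osc2}
\limsup_{n\to\infty}\|h_n(h_n-\oh)\|_{L^{5/2}(Q)}\le C .
\end{equation}

\smallskip
\noindent\emph{Step 2. The $L^2$ identity.}
Fix $\tau\in[0,T)$, and note that $h_n(0)=\oh(0)$ for all $n$. We integrate \eqref{eqh2}, and apply Lemma \ref{L:DL} to the limit of \eqref{eqh}:
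\begin{align*}
\|h_n(\tau)\|_2^2-\|\oh(0)\|_2^2&=\int_0^\tau\!\!\int_\Omega h_n^2\,y_n\Div\vu_n,\\
\|\oh(\tau)\|_2^2-\|\oh(0)\|_2^2&=\lim_{n\to\infty}\int_0^\tau\!\!\int_\Omega\oh\,\big(h_n(1+y_n)-\oh\big)\Div\vu_n .
\end{align*}
Subtract these, and use $h_n(\tau)\wto\oh(\tau)$ and the definition of $D_h$. As $n\to\infty$ with $k$ fixed,
\[
\|h_n(\tau)-\oh(\tau)\|_2^2+\int_0^\tau\!\!\int_\Omega\oh\,D_h
=\int_0^\tau\!\!\int_\Omega y_n\,h_n(h_n-\oh)\Div\vu_n+o(1).
\]
The second term on the left is nonnegative by \eqref{sign}. On the right we apply H\"older's inequality with exponents $10$, $\frac52$ and $2$. Then \eqref{ysmall}, \eqref{osc2} and \eqref{energy} give
\begin{equation}\label{variance}
\limsup_{n\to\infty}\|h_n(\tau)-\oh(\tau)\|_2^2\le Ck^{-1/10}.
\end{equation}

\smallskip
\noindent\emph{Step 3. Removal of the truncation.}
Since $h_n\le\sqrt{\vr_n}$, at every time $\tau<T$
\[
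\|\sqrt{\vr_n}-h_n\|_2^2\le\int_\Omega(\vr_n-h_n^2)=\int_\Omega\vr_ny_n\le\|\vr_n\|_{3/2}\|y_n\|_3\le Ck^{-1/3}.
\]
Combining this with \eqref{variance}, we get
\[
\limsup_{n,\ell\to\infty}\big\|\sqrt{\vr_n(\tau)}-\sqrt{\vr_\ell(\tau)}\big\|_2^2\le Ck^{-1/10}\qquad\text{for every }k.
\]
Hence $\sqrt{\vr_n(\tau)}$ is a Cauchy sequence in $L^2$. By \eqref{Cw},
\begin{equation}\label{rstrong}
\vr_n(\tau)\to\vr(\tau)\quad\text{in }L^1\quad\text{for every }\tau\in[0,T).
\end{equation}
Interpolation with \eqref{energy} and dominated convergence give $\vr_n\to\vr$ in $L^2_tL^{3/2}$. Passing to a subsequence, we also have $\vr_n\to\vr$ a.e.\ in $Q$.

\subsection{Bounds on the concentration}

By Lemma \ref{L:mu} and Fatou's lemma, $\liminf_n\vr_n|F_n'(c_n)|^2$ is finite a.e.\ in $Q$. Since $\vr_n$ and $c_n$ converge a.e., \eqref{Fn2} shows that
\[
|c|<1\quad\text{and}\quad F_n'(c_n)\to F'(c)\qquad\text{a.e.\ in }\{\vr>0\}.
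\]
Along a subsequence, $\sqrt{\vr_n}F_n'(c_n)\wto W$ in $L^2(Q)$, and then $W=\sqrt\vr F'(c)$ on $\{\vr>0\}$. Because $\sqrt{\vr_n}\to\sqrt\vr$ in $L^2(Q)$, it follows that
\[
\vr_nF_n'(c_n)\wto\sqrt\vr\,W=\vr F'(c)\quad\text{in }L^1(Q),
\]
with the value zero on $\{\vr=0\}$. H\"older's inequality gives $\sqrt\vr\,W\in L^2_tL^r$. In view of \eqref{Cw} and \eqref{products}, we obtain (v). By density, for a.e.\ $t$,
\begin{equation}\label{elllim}
\int_\Omega\nabla c\cdot\nabla\phi=\int_{\{\vr(t)>0\}}\vr\big(\mu+\theta_0c-F'(c)\big)\phi\qquad\text{for all }\phi\in H^1 .
\end{equation}

Take $\phi=(c-1)_+-(-c-1)_+$ in \eqref{elllim}. This function vanishes where $\vr>0$, so
\[
\|\nabla\phi\|_2^2=\int_\Omega\nabla c\cdot\nabla\phi=0\qquad\text{and}\qquad\langle\phi\rangle_\vr=0 .
\]
By \eqref{Poinc}, $\phi=0$. Thus $|c|\le1$ a.e.\ in $Q$, and together with Subsection \ref{S:weak} this proves (i).

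\subsection{Passage to the limit}

Identity (iv) follows from \eqref{Cw}, \eqref{products} and the weak convergence of $\nabla\mu_n$.

In (ii), the function $\beta(\vr)=\vr B(\vr)$ is continuous on $[0,\infty)$ and grows at most linearly. By \eqref{rstrong} and its consequences, $\beta(\vr_n)\to\beta(\vr)$ in $L^2_tL^{3/2}$, and also in $L^1$ at every time $\tau<T$. Moreover $b(\vr_n)\to b(\vr)$ in $L^2(Q)$. Since $\vu_n\wto\vu$ in $L^2_tH^1$ and the test functions vanish at $t=T$, (ii) follows.

By Vitali's theorem, $p_n\to\vr^\gamma$ in $L^1_{\rm loc}(Q)$. As $p_n$ is bounded in $L^\infty_tL^1$, the convergence holds in $L^1((0,T)\times\Omega')$ for every $\Omega'\Subset\Omega$. With \eqref{Cw} and \eqref{Tweak}, this gives (iii).

It remains to prove (vi). Fix a time $\tau$ outside a suitable null set. At this time $\vu\in H^1$, $c_n\to c$ in $H^1$, and $(\vr_n,c_n)\to(\vr,c)$ a.e.\ in $\Omega$. By \eqref{Cw},
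\[
\int_\Omega\frac12\vr_n|\vu_n|^2\ge\int_\Omega\Big(\vm_n\cdot\vu-\frac12\vr_n|\vu|^2\Big)\to\int_\Omega\frac12\vr|\vu|^2 .
\]
The integrals of $|\nabla c_n|^2$ and $\vr_nc_n^2$ converge to those of $|\nabla c|^2$ and $\vr c^2$, the latter because $c_n^2\to c^2$ in $L^3$. Since $F_n\ge0$, Fatou's lemma on $\{\vr(\tau)>0\}$ and \eqref{Fn2} give
\[
\int_\Omega\Big(\frac{\vr^\gamma}{\gamma-1}+\vr F(c)\Big)\le\liminf_{n\to\infty}\int_\Omega\Big(\frac{\vr_n^\gamma}{\gamma-1}+\vr_nF_n(c_n)\Big).
\]
Finally, $\sqrt{\eta(c_n)}$ and $\sqrt{\lambda(c_n)}$ converge boundedly a.e.\ in $Q$. By \eqref{diss}, the dissipation is thus a sum of squared $L^2$ norms of weakly convergent sequences, and it is lower semicontinuous. The initial energies are at most $E_0$, so (vi) holds. This completes the proof of Theorem \ref{T:main}. \qed

\appendix

\section{The effective viscous flux}\label{S:app}

We prove Lemma \ref{L:flux}, using only what precedes its statement. The parameter $k$ and the function $\zeta$ are fixed, and $\nu_n=\lambda(c_n)+\frac43\eta(c_n)$.

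\subsection{Step 1: an identity}

The symmetry of $\cR_{ij}$ and the relation $\cR_{ij}\partial_ju_{n,i}=\Div\vu_n$ give
\begin{align*}
\int_Q\zeta\,(\vS_n)_{ij}\cR_{ij}z_n
&=\int_Q\Big(2\zeta\eta(c_n)\,\partial_ju_{n,i}\,\cR_{ij}z_n+\zeta\big(\lambda(c_n)-\tfrac23\eta(c_n)\big)z_n\Div\vu_n\Big)\\
&=\int_Q\zeta\nu_nz_n\Div\vu_n+2\int_Q\partial_ju_{n,i}\,[\zeta\eta(c_n),\cR_{ij}]z_n .
\end{align*}
Testing \eqref{mom} with $\zeta\cA z_n$ and using \eqref{test}, we therefore obtain
\begin{equation}\label{fluxn}
\int_Q\zeta\,(\nu_n\Div\vu_n-p_n)\,z_n=I_n^1+I_n^2+I_n^3+I_n^4+I_n^5,
\end{equation}
where
\begin{align*}
I_n^1&=\int_Q\big(\partial_t\zeta\,\vm_n+\vT_n\nabla\zeta+p_n\nabla\zeta\big)\cdot\cA z_n,
& I_n^2&=\int_Q\zeta\,\vm_n\cdot\cA f_n,\\
I_n^3&=\int_Q\zeta\,(\vK_n)_{ij}\cR_{ij}z_n,
& I_n^4&=-2\int_Q\partial_ju_{n,i}\,[\zeta\eta(c_n),\cR_{ij}]z_n,\\
I_n^5&=\int_Q\zeta\,m_{n,i}\,[u_{n,j},\cR_{ij}]z_n .
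\end{align*}
The triple $(\oz,\overline f,\vu)$ satisfies \eqref{transport}, so the same computation applies to the equation in \eqref{momlim} tested with $\zeta\cA\oz$. It gives
\begin{equation}\label{fluxlim}
\int_Q\zeta\,(\nu\Div\vu-\overline p)\,\oz=I^1+I^2+I^3+I^4+I^5,
\end{equation}
where $I^a$ is obtained from $I_n^a$ on replacing each of $\vm_n,\vu_n,c_n,\vT_n,\vK_n,p_n,z_n,f_n$ by its limit.

\subsection{Step 2: convergence of the five terms}

We show that $I_n^a\to I^a$ for $a=1,\dots,5$.

\begin{enumerate}
\item The first factor in $I_n^1$ converges weakly in $L^1(Q)$, by \eqref{Cw}, \eqref{Tweak} and \eqref{momlim}. In particular it is equi-integrable. Since $\nabla\Gamma$ is locally integrable and $z_n(t)\wsto\oz(t)$, we have $\cA z_n\to\cA\oz$ pointwise and boundedly. Egorov's theorem gives $I_n^1\to I^1$.

\item By \eqref{CZ} and \eqref{zlim}, $\cA f_n\wto\cA\overline f$ in $L^2_tH^1$. Lemma \ref{L:prod}(b) gives $I_n^2\to I^2$.

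\item We have $\cR_{ij}z_n\wsto\cR_{ij}\oz$ in $L^\infty_tL^q$, so \eqref{Kstrong} gives $I_n^3\to I^3$.

\item By \eqref{cstrong} and Lemma \ref{L:comm}, the commutator in $I_n^4$ converges in $L^2$ for a.e.\ $t$. By \eqref{commbd} and dominated convergence, it converges in $L^2(Q)$. Since $\nabla\vu_n\wto\nabla\vu$ in $L^2(Q)$, we get $I_n^4\to I^4$.

\item By the symmetry of $\cR_{ij}$,
\[
I_n^5=\int_Q\vu_n\cdot\vw_n,\qquad w_{n,j}=\zeta m_{n,i}\,\cR_{ij}z_n-z_n\cR_{ij}(\zeta m_{n,i}).
\]
Likewise $I^5=\int_Q\vu\cdot\vw$, with $\vw$ formed from $\vm$ and $\oz$. Fix $s\in(\frac65,r)$. By \eqref{CZ}, $\vw_n$ is bounded in $L^\infty_tL^s$. For every $t$ and every $\phi\in C_c^\infty(\Omega)$, Lemma \ref{L:comm} and the weak convergence of $\vm_n(t)$ in $L^r$ give
\[
\int_\Omega\phi\,w_{n,j}=\int_\Omega\zeta m_{n,i}\,[\phi,\cR_{ij}]z_n\to\int_\Omega\zeta m_i\,[\phi,\cR_{ij}]\oz=\int_\Omega\phi\,w_j .
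\]
Hence $\vw_n(t)\wto\vw(t)$ in $L^s$, and Lemma \ref{L:prod}(b) gives $I_n^5\to I^5$.
\end{enumerate}

Thus the left-hand side of \eqref{fluxn} converges to that of \eqref{fluxlim}. In \eqref{fluxn} we may replace $\nu_n$ by $\nu$ up to an error $o(1)$, because $\nu_n\to\nu$ in $L^2(Q)$. The left-hand side of \eqref{fluxlim} is also the limit of $\int_Q\zeta(\nu\Div\vu_n-p_n)\oz$. Therefore
\[
\int_Q\zeta\,(\nu\Div\vu_n-p_n)(z_n-\oz)\to0,
\]
which by the definition of $D_z$ is the assertion of Lemma \ref{L:flux}. \qed

\end{document}
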